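\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\z}{\mathfrak{z}}
\newcommand{\tz}{\widetilde{\mathfrak{z}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Weighted Tensor Algebras and Unweighted Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT_{+}(E,Z)$ be the weighted tensor algebra of a
$W^{*}$-correspondence $E$, with weights $Z$ coming from an admissible
sequence $X$. Muhly and Solel proved that its completely contractive
representations over a normal representation $\sigma$ of the coefficient
algebra correspond to the points of a closed disc $\overline{D(X,\sigma)}$,
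and that the points of $D(X,\sigma)$ give ultraweakly continuous
representations of the weighted Hardy algebra. We give a short, self-contained
proof of the full theorem. One explicit coisometry exhibits the weighted
shifts as compressions of the \emph{unweighted} shifts of the correspondence
$E\oplus E^{\otimes2}\oplus\cdots$. One half of the theorem then follows from
a telescoping sum, and the other from an estimate with a finite Gram matrix.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main theorem of Muhly and Solel's paper
\cite{MS16}, Theorem 5.1 there and Theorem \ref{thm:main} below. It
identifies the representations of a weighted tensor algebra with the points of
a disc, and so allows one to regard the algebra as an algebra of functions.
The theorem descends from Rota's model of an operator as a part of a shift
\cite{Rota}. M\"{u}ller \cite{Muller} replaced the shift by a weighted shift.
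Shifts with scalar weights on Fock space were studied by Arias and Popescu
\cite{AP} and by Arias \cite{Arias}, and Popescu \cite{Po10} obtained the
theorem for $E=\mathbb{C}^{d}$ with diagonal weights. For operator-valued
weights over a $W^{*}$-correspondence, the proof in \cite{MS16} is the only
one we know. The later papers \cite{Good,BMS} build on its results.

That proof works with the weights throughout. It computes the potential of a
completely positive map, derives a summation formula for products of weights,
constructs a Poisson kernel for a canonical choice of weights, and transfers
the kernel to other choices by a classification up to equivalence
\cite[4.5, 4.8, 4.10, 5.2--5.9]{MS16}. It reaches the boundary of the disc by
compactness in a space of completely positive maps \cite[5.10]{MS16}. For the
converse it uses Paschke's orthonormal bases and Arveson's dilation theorem
\cite[5.11, 5.13]{MS16}.

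We remove the weights instead. They are defined by a sum over the compositions
$n=k_{1}+\cdots+k_{l}$ of an integer, and the same compositions label the
summands of the ordinary Fock space of $G=\bigoplus_{k\geq1}E^{\otimes k}$.
Read this way, the definition of the weights says exactly that a certain map
$Q:\F(G)\to\F(E)$ is a coisometry. This map carries unweighted shifts to
weighted ones, and it yields both halves of the theorem for all choices of
weights at once. The potential, the summation formula, the classification of
weights, the compactness argument, the bases and the dilation theorem are not
needed. Nor do we assume the unweighted case of the theorem. We use only the
basic properties of tensor products recalled in Section \ref{sec:prelim}.

Several ideas are borrowed. Treating each monomial as a new variable is the
principle behind Agler and McCarthy's embedding of complete Pick spaces in the
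Drury--Arveson space \cite{AM}. For scalar weights, the row of monomials that
we call $\tz$ appears in \cite{Po17} and \cite{BJ}. The telescoping sum is the
classical one for the unweighted Poisson kernel \cite{Foias,Po99,MS09}, and
the Gram matrix estimate is the argument behind \cite[Lemma 3.5]{MS98}. In
\cite{MS16} itself, compositions are regrouped in the course of summing the
potential. Our contribution is to turn that regrouping into the operator $Q$
and to deduce the whole theorem from it.

\section{Preliminaries\label{sec:prelim}}

We keep the notation of \cite{MS16}. Let $M$ be a $W^{*}$-algebra and $E$ a
$W^{*}$-correspondence over $M$, that is, a self-dual right Hilbert $M$-module
with a unital normal $*$-homomorphism $\varphi:M\to\cL(E)$. The left actions
of $M$ on $E^{\otimes n}$ and on the Fock space
$\F(E)=\bigoplus_{n\geq0}E^{\otimes n}$ are $\varphi_{n}$ and
$\varphi_{\infty}$, where $E^{\otimes0}=M$. We write $\varphi_{n}(M)^{c}$ for
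the commutant of $\varphi_{n}(M)$ in $\cL(E^{\otimes n})$.

Tensor products and direct sums are the self-dual ones
\cite{Paschke,Rieffel,MS04}. The tensor product is associative and distributes
over direct sums, and $A\otimes B$ is defined for bounded module maps whenever
$B$ intertwines the left actions of $M$. If $\sigma$ is a (unital) normal
$*$-representation of $M$ on a Hilbert space $H$, then the vectors
$\xi_{1}\otimes\cdots\otimes\xi_{n}\otimes h$ are total in the Hilbert space
$E^{\otimes n}\otimes_{\sigma}H$, and $A\mapsto A\otimes I_{H}$ is a normal
$*$-representation of $\cL(\F(E))$.

\begin{defn}
Let $\sigma$ be a normal representation of $M$ on a Hilbert $W^{*}$-module
$F$. The \emph{intertwiner space} $\mathfrak{I}(\sigma^{E}\circ\varphi,\sigma)$
consists of the bounded module maps $\z:E\otimes_{\sigma}F\to F$ with
$\z(\varphi(a)\otimes I)=\sigma(a)\z$ for $a\in M$. The \emph{tensorial
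powers} $\z^{(k)}:E^{\otimes k}\otimes_{\sigma}F\to F$ are given by
$\z^{(0)}=I_{F}$ and $\z^{(k+1)}=\z(I_{E}\otimes\z^{(k)})$. For $\xi$ in any
correspondence over $M$, the \emph{insertion operator} on $F$ is
$L_{\xi}f=\xi\otimes f$.
\end{defn}

Only the cases $F=H$ and $F=\F(E)$ will occur. The definitions give
\begin{equation}
\z^{(k+n)}=\z^{(k)}(I_{E^{\otimes k}}\otimes\z^{(n)}),\qquad
L_{\xi}^{*}L_{\eta}=\sigma(\langle\xi,\eta\rangle).\label{eq:powers}
\end{equation}

\section{The Setting}

This section recalls the objects that appear in the theorem.

A sequence $X=\{X_{k}\}_{k\geq1}$ of positive operators
$X_{k}\in\varphi_{k}(M)^{c}$ is \emph{admissible} if $X_{1}$ is invertible and
$\limsup\Vert X_{k}\Vert^{1/k}<\infty$. Fix such a sequence and put
$Y_{k}=X_{k}^{1/2}$. A \emph{composition} is a finite sequence
$\alpha=(k_{1},\ldots,k_{l})$ of positive integers. Its \emph{length} is $l$
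and its \emph{sum} is $|\alpha|=k_{1}+\cdots+k_{l}$. Set
\[
Y_{\alpha}=Y_{k_{1}}\otimes\cdots\otimes Y_{k_{l}}\in\varphi_{|\alpha|}(M)^{c},
\qquad R_{n}^{2}=\sum_{|\alpha|=n}Y_{\alpha}^{2}.
\]
The empty composition is allowed, with $Y_{\emptyset}=I_{M}$. Each $R_{n}^{2}$
is invertible, since it dominates $X_{1}^{\otimes n}$.

\begin{defn}\label{def:weights}
A \emph{weight sequence} is a bounded sequence $Z=\{Z_{n}\}_{n\geq0}$ of
invertible operators $Z_{n}\in\varphi_{n}(M)^{c}$ with $Z_{0}=I$. Put
$Z^{(0)}=I$ and $Z^{(n+1)}=Z_{n+1}(I_{E}\otimes Z^{(n)})$. One says that $Z$
is \emph{associated} to $X$ if $Z^{(n)*}Z^{(n)}=R_{n}^{-2}$ for all $n$, or
equivalently,
\begin{equation}
\sum_{|\alpha|=n}(Z^{(n)}Y_{\alpha})(Z^{(n)}Y_{\alpha})^{*}=I_{E^{\otimes n}},
\qquad n\geq0.\label{eq:associated}
\end{equation}
\end{defn}

Fix any $Z$ associated to $X$. The intertwiner $W:E\otimes\F(E)\to\F(E)$ acts
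as $Z_{n+1}$ on $E\otimes E^{\otimes n}$. The \emph{weighted shift} of
$\xi\in E^{\otimes k}$ is $W_{\xi}=W^{(k)}L_{\xi}$; for $k=0$ this means
$W_{a}=\varphi_{\infty}(a)$. By the recursion defining $Z^{(n)}$ and induction
on $k$,
\begin{equation}
W_{\xi}Z^{(n)}\theta=Z^{(k+n)}(\xi\otimes\theta),\qquad
\xi\in E^{\otimes k},\ \theta\in E^{\otimes n}.\label{eq:W}
\end{equation}
In particular, $W_{\xi}W_{\eta}=W_{\xi\otimes\eta}$.

\begin{defn}
The algebra $\cT_{0+}(E,Z)$ is the linear span of the $W_{\xi}$,
$\xi\in E^{\otimes k}$, $k\geq0$. Its norm closure is the \emph{weighted
tensor algebra} $\cT_{+}(E,Z)$, and its ultraweak closure is the
\emph{weighted Hardy algebra} $H^{\infty}(E,Z)$.
\end{defn}

One may instead start from the algebra generated by the $W_{\xi}$ with
$k\leq1$. Remark \ref{rem:small} proves the theorem for that convention too.

Let $\sigma$ be a normal representation of $M$ on a Hilbert space $H$ and let
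$\z\in\mathfrak{I}(\sigma^{E}\circ\varphi,\sigma)$. A finite sum
$\sum_{k}W_{\xi_{k}}$ sends $1\in M$ to $\sum_{k}Z^{(k)}\xi_{k}$, so it
determines its coefficients $\xi_{k}\in E^{\otimes k}$. Hence
\[
(\sigma\times\z)(W_{\xi})=\z^{(k)}L_{\xi},\qquad\xi\in E^{\otimes k},
\]
defines a linear map from $\cT_{0+}(E,Z)$ to $B(H)$. It is a representation by
\eqref{eq:powers}.

\begin{defn}
The \emph{disc} $D(X,\sigma)$ is the set of
$\z\in\mathfrak{I}(\sigma^{E}\circ\varphi,\sigma)$ for which the series of
positive operators
\begin{equation}
\sum_{k\geq1}\z^{(k)}(X_{k}\otimes I_{H})\z^{(k)*}\label{eq:series}
\end{equation}
converges strongly to an operator of norm less than $1$. Its norm closure is
denoted $\overline{D(X,\sigma)}$.
\end{defn}

\section{Removing the Weights}

Consider the correspondence $G=\bigoplus_{k\geq1}E^{\otimes k}$. Multiplying
out its tensor powers gives
\[
\F(G)=\bigoplus_{\alpha}E_{\alpha},\qquad
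E_{(k_{1},\ldots,k_{l})}=E^{\otimes k_{1}}\otimes\cdots\otimes E^{\otimes k_{l}}.
\]
Thus $\F(G)$ contains one copy $E_{\alpha}$ of $E^{\otimes|\alpha|}$ for each
composition $\alpha$. Grouping the summands by the length of $\alpha$ recovers
the powers $G^{\otimes l}$. Grouping them by the sum of $\alpha$ produces the
weights, as follows.

Define $Q_{n}:\bigoplus_{|\alpha|=n}E_{\alpha}\to E^{\otimes n}$ to be the
finite row
\[
Q_{n}=[\,Z^{(n)}Y_{\alpha}\,]_{|\alpha|=n}.
\]
Equation \eqref{eq:associated} says that $Q_{n}Q_{n}^{*}=I$. So
\[
Q=\bigoplus_{n\geq0}Q_{n}:\F(G)\to\F(E)
\]
is a coisometry. It intertwines the left actions of $M$ because its entries
do. Let $T:G\otimes\F(G)\to\F(G)$ be the inclusion, and let
$T_{\xi}\theta=\xi\otimes\theta$, $\xi\in G$, be the unweighted shifts on
$\F(G)$.

\begin{lem}\label{lem:Q}
For $\xi\in E^{\otimes k}\subseteq G$ we have $QT_{\xi}=W_{Y_{k}\xi}Q$.
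Consequently, the contraction $\widetilde{W}:=QT(I_{G}\otimes Q^{*})$
satisfies $\widetilde{W}L_{\xi}=W_{Y_{k}\xi}$.
\end{lem}

\begin{proof}
If $\theta\in E_{\alpha}$, then $T_{\xi}\theta\in E_{(k,\alpha)}$, and
\eqref{eq:W} gives
\[
QT_{\xi}\theta=Z^{(k+|\alpha|)}(Y_{k}\xi\otimes Y_{\alpha}\theta)
=W_{Y_{k}\xi}Q\theta.
\]
Hence $\widetilde{W}L_{\xi}=QT_{\xi}Q^{*}=W_{Y_{k}\xi}$.
\end{proof}

The disc can be treated in the same way. To
$\z\in\mathfrak{I}(\sigma^{E}\circ\varphi,\sigma)$ we attach the row
\[
\tz=[\,\z^{(k)}(Y_{k}\otimes I_{H})\,]_{k\geq1}.
\]
It defines a bounded operator from $G\otimes_{\sigma}H$ to $H$ exactly when
\eqref{eq:series} converges, and the sum is then $\tz\,\tz^{*}$. So
$\z\in D(X,\sigma)$ if and only if $\Vert\tz\Vert<1$. When $\tz$ is bounded it
is an intertwiner for $G$, and for $\alpha$ of length $l$,
\begin{equation}
\tz^{(l)}=\z^{(|\alpha|)}(Y_{\alpha}\otimes I_{H})
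\quad\text{on }E_{\alpha}\otimes_{\sigma}H.\label{eq:tz}
\end{equation}
This follows by induction on $l$, since by \eqref{eq:powers}
\[
\z^{(k)}\bigl(Y_{k}\otimes\z^{(|\alpha|)}(Y_{\alpha}\otimes I_{H})\bigr)
=\z^{(k+|\alpha|)}(Y_{(k,\alpha)}\otimes I_{H}).
\]

\begin{rem}
The boundedness required in Definition \ref{def:weights} is no restriction,
for it follows from \eqref{eq:associated}. The operator
$Z_{n+1}(Y_{1}\otimes Q_{n})$ is the part of the row $Q_{n+1}$ indexed by the
compositions that begin with $1$, so it is a contraction. Multiplying on the
right by $Y_{1}^{-1}\otimes Q_{n}^{*}$ gives
$\Vert Z_{n+1}\Vert\leq\Vert Y_{1}^{-1}\Vert$.
\end{rem}

\section{Representations and the Unweighted Poisson Kernel}

We can now prove the theorem of Muhly and Solel \cite[Theorem 5.1]{MS16}. The
statement includes a description of the closed disc, which the argument also
supplies.

\begin{thm}\label{thm:main}
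Let $X$ be an admissible sequence, $Z$ a weight sequence associated to $X$,
and $\sigma$ a normal $*$-representation of $M$ on a Hilbert space $H$. For
$\z\in\mathfrak{I}(\sigma^{E}\circ\varphi,\sigma)$ the following are
equivalent.
\begin{enumerate}
\item $\z\in\overline{D(X,\sigma)}$.
\item $\sigma\times\z$ extends to a completely contractive representation of
$\cT_{+}(E,Z)$.
\item $\sum_{k\geq1}\z^{(k)}(X_{k}\otimes I_{H})\z^{(k)*}\leq I_{H}$.
\end{enumerate}
Every completely contractive representation $\rho$ of $\cT_{+}(E,Z)$ with
$\rho\circ\varphi_{\infty}=\sigma$ arises in this way from a unique $\z$. For
$\z\in D(X,\sigma)$, the representation $\sigma\times\z$ has an ultraweakly
continuous, completely contractive extension to a representation of
$H^{\infty}(E,Z)$.
\end{thm}

We begin with the last assertion.

\begin{lem}\label{lem:open}
If $\z\in D(X,\sigma)$, there is a coisometry $C:\F(E)\otimes_{\sigma}H\to H$
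such that $\Psi(A):=C(A\otimes I_{H})C^{*}$ is an ultraweakly continuous,
completely contractive representation of $H^{\infty}(E,Z)$ extending
$\sigma\times\z$.
\end{lem}

\begin{proof}
Put $\Delta=(I-\tz\,\tz^{*})^{1/2}\in\sigma(M)'$ and form the row
\[
P=[\,\tz^{(l)}(I_{G^{\otimes l}}\otimes\Delta)\,]_{l\geq0}:
\F(G)\otimes_{\sigma}H\to H,
\]
the adjoint of the unweighted Poisson kernel at $\tz$. It is a coisometry,
because $\Vert\tz\Vert<1$ and so
\[
PP^{*}=\sum_{l\geq0}\bigl(\tz^{(l)}\tz^{(l)*}-\tz^{(l+1)}\tz^{(l+1)*}\bigr)=I_{H}.
\]
Let $C_{n}=\z^{(n)}((Z^{(n)})^{-1}\otimes\Delta)$. By \eqref{eq:tz}, $P$ acts
on $E_{\alpha}\otimes H$ as $\z^{(|\alpha|)}(Y_{\alpha}\otimes\Delta)$.
Grouping the compositions by their sums, we get
$P=[\,C_{n}(Q_{n}\otimes I_{H})\,]_{n\geq0}$. Since $Q_{n}Q_{n}^{*}=I$, it
follows that $\sum_{n}C_{n}C_{n}^{*}=PP^{*}=I_{H}$ strongly. Thus
$C=[\,C_{n}\,]_{n\geq0}$ is a coisometry.

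For $\xi\in E^{\otimes k}$, $\theta\in E^{\otimes n}$ and $h\in H$, equations
\eqref{eq:W} and \eqref{eq:powers} give
\[
C(W_{\xi}Z^{(n)}\theta\otimes h)=\z^{(k+n)}(\xi\otimes\theta\otimes\Delta h)
=\z^{(k)}L_{\xi}\,C(Z^{(n)}\theta\otimes h).
\]
So $C(A\otimes I)=(\sigma\times\z)(A)C$ for $A\in\cT_{0+}(E,Z)$, and
multiplying by $C^{*}$ shows that $\Psi$ extends $\sigma\times\z$. By its
form, $\Psi$ is ultraweakly continuous and completely contractive. The
equation $C(A\otimes I)=\Psi(A)C$ therefore holds for all
$A\in H^{\infty}(E,Z)$, and multiplying it on the right by
$(B\otimes I)C^{*}$ gives $\Psi(AB)=\Psi(A)\Psi(B)$.
\end{proof}

The converse rests on the following estimate, in which the weights play no
part.

\begin{lem}\label{lem:row}
Let $\mathcal{A}$ be a subalgebra of $\cL(\F(E))$ containing
$\varphi_{\infty}(M)$, and let $\rho:\mathcal{A}\to B(H)$ be a completely
contractive representation with $\rho\circ\varphi_{\infty}=\sigma$. Let $F$ be
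a $W^{*}$-correspondence over $M$ and $S:F\otimes\F(E)\to\F(E)$ a bounded
module map. If $\eta_{1},\ldots,\eta_{m}\in F$ and each $SL_{\eta_{i}}$ lies
in $\mathcal{A}$, then
\[
\Bigl\Vert\sum_{i}\rho(SL_{\eta_{i}})h_{i}\Bigr\Vert
\leq\Vert S\Vert\,\Bigl\Vert\sum_{i}\eta_{i}\otimes h_{i}\Bigr\Vert,
\qquad h_{1},\ldots,h_{m}\in H.
\]
\end{lem}

\begin{proof}
We apply maps to matrices entrywise. Let
$\Gamma=[\langle\eta_{i},\eta_{j}\rangle]$ and
$A=[SL_{\eta_{1}},\ldots,SL_{\eta_{m}}]$. Then
$A^{*}A\leq\Vert S\Vert^{2}\varphi_{\infty}(\Gamma)$ by \eqref{eq:powers}. So
for $\delta>0$, $B=A\varphi_{\infty}((\Gamma+\delta)^{-1/2})$ is a row over
$\mathcal{A}$ of norm at most $\Vert S\Vert$. With $h=(h_{i})$,
\[
\Vert\rho(A)h\Vert^{2}=\Vert\rho(B)\sigma((\Gamma+\delta)^{1/2})h\Vert^{2}
\leq\Vert S\Vert^{2}\langle h,\sigma(\Gamma+\delta)h\rangle.
\]
Let $\delta\to0$ and note that
$\langle h,\sigma(\Gamma)h\rangle=\Vert\sum_{i}\eta_{i}\otimes h_{i}\Vert^{2}$.
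\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2). Let $A$ be a matrix over $\cT_{0+}(E,Z)$. By Lemma
\ref{lem:open}, $\Vert(\sigma\times\z)(A)\Vert\leq\Vert A\Vert$ for
$\z\in D(X,\sigma)$. The left side involves only finitely many powers of $\z$,
so it is norm continuous in $\z$, and the inequality holds on the closure.

(2)$\Rightarrow$(3). For $\xi\in E^{\otimes k}\subseteq G$, Lemma \ref{lem:Q}
gives
\[
(\sigma\times\z)(\widetilde{W}L_{\xi})h=\z^{(k)}(Y_{k}\xi\otimes h)
=\tz(\xi\otimes h).
\]
By Lemma \ref{lem:row} with $S=\widetilde{W}$, the row $\tz$ is contractive on
the span of these vectors $\xi\otimes h$, which is dense in
$G\otimes_{\sigma}H$. This is (3).

(3)$\Rightarrow$(1). For $0<r<1$, the series \eqref{eq:series} for $r\z$ is at
most $r^{2}I_{H}$. So $r\z\in D(X,\sigma)$, and $r\z\to\z$ as $r\to1$.

Finally, let $\rho$ be given. Lemma \ref{lem:row} with $S=W^{(k)}$ shows that
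$\z_{k}(\xi\otimes h)=\rho(W_{\xi})h$ defines a bounded operator on
$E^{\otimes k}\otimes_{\sigma}H$. The only candidate for $\z$ is $\z_{1}$, and
it is an intertwiner because $W_{\varphi(a)\xi}=\varphi_{\infty}(a)W_{\xi}$.
As $\rho$ is multiplicative, $\z_{k}$ and $\z_{1}^{(k)}$ agree on the vectors
$\xi_{1}\otimes\cdots\otimes\xi_{k}\otimes h$, and hence everywhere. So $\rho$
extends $\sigma\times\z_{1}$.
\end{proof}

\begin{rem}\label{rem:small}
In \cite{MS16}, $\cT_{0+}(E,Z)$ is introduced as the algebra $\mathcal{A}$
generated by $\varphi_{\infty}(M)$ and the $W_{\xi}$, $\xi\in E$, and is then
identified with the span used here \cite[Definition 3.3 and Remark 3.4]{MS16}.
Since $E^{\otimes k}$ is a self-dual completion, $\mathcal{A}$ may be smaller.
The theorem holds for $\mathcal{A}$ and its closures as well. The extensions
of $\sigma\times\z$ are obtained by restriction, and the last paragraph of the
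proof is needed only for $k=1$. What remains is to derive (3) when
$\sigma\times\z$ is only known to be completely contractive on $\mathcal{A}$.

Fix $N$, and for $\varepsilon\geq0$ consider the finite rows
\[
S_{\varepsilon}=[\,W^{(k)}((Y_{k}+\varepsilon)\otimes I)\,]_{k=1}^{N},\qquad
\mathfrak{s}_{\varepsilon}=[\,\z^{(k)}((Y_{k}+\varepsilon)\otimes I)\,]_{k=1}^{N}.
\]
If $\varepsilon>0$ and
$\eta=(Y_{k}+\varepsilon)^{-1}(\xi_{1}\otimes\cdots\otimes\xi_{k})$, then
$S_{\varepsilon}L_{\eta}=W_{\xi_{1}}\cdots W_{\xi_{k}}$ lies in $\mathcal{A}$,
and $\sigma\times\z$ maps it to $\mathfrak{s}_{\varepsilon}L_{\eta}$. The
vectors $\eta\otimes h$ are total in
$\bigoplus_{k=1}^{N}E^{\otimes k}\otimes_{\sigma}H$, so
$\Vert\mathfrak{s}_{\varepsilon}\Vert\leq\Vert S_{\varepsilon}\Vert$ by Lemma
\ref{lem:row}. By Lemma \ref{lem:Q}, $S_{0}$ is a restriction of
$\widetilde{W}$. Letting $\varepsilon\to0$ gives
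$\Vert\mathfrak{s}_{0}\Vert\leq1$ for every $N$, which is (3).
\end{rem}

\begin{rem}
The isometry $C^{*}$ is the weighted Poisson kernel $K_{Z}(\z)$ of
\cite[Definition 5.6]{MS16}. The proof of Lemma \ref{lem:open} shows that
$P=C(Q\otimes I_{H})$, whence
\[
K_{Z}(\z)=(Q\otimes I_{H})P^{*}.
\]
So the weighted kernel at $\z$ is the image under $Q$ of the unweighted kernel
at $\tz$.
\end{rem}

\end{document}
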